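\documentclass[11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\Po{\mathcal{P}}
\newcommand\Ro{\mathcal{R}}
\newcommand\fh{\mathfrak{h}}
\newcommand\bu{\mathbf{u}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{Infinite-Volume Dynamics and Light Cones \\ for Interacting Fermions with Non-Summable Hopping}
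\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the infinite-volume Heisenberg dynamics of fermions whose kinetic energy is the second quantization of an arbitrary self-adjoint operator $h$, in the presence of a few-body interaction of bounded local strength.  The hopping matrix need not decay or be bounded.  The same holds for ultraviolet-regularized fermions in the continuum.

We show that weighted propagation estimates for the one-particle group $e^{ith}$ transfer to Lieb--Robinson bounds for the interacting system, in operator norm, for all times, and uniformly in the volume.

As an application, we determine the light cone for bounded hopping on $\Z^d$ which decays like $|x-y|^{-\alpha}$ with $\alpha \leq d$.  The time needed to reach distance $R$ is at least of order $\log R$ when $\alpha = d$, and at least of order $\log\log R$ when $d/2 < \alpha < d$.  Both orders are optimal, and no uniform bound exists for $\alpha \leq d/2$.  The second bound also holds for the unbounded hopping $|x-y|^{-\alpha}$ itself, for every $\alpha > 0$.
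\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Thermodynamic Limit of the Dynamics}

A system of interacting lattice fermions is described by a formal Hamiltonian
\begin{equation} \label{eq:formal}
H = \sum_{x,y} h(x,y)\, a_x^* a_y + V,
\end{equation}
where $h$ is the \emph{hopping matrix} and $V$ is a sum of few-body terms, such as the Hubbard interaction $U \sum_x n_{x\uparrow} n_{x\downarrow}$.  Before one can speak of KMS states or transport in infinite volume, one must show that the finite-volume time evolutions converge to a group of automorphisms of the CAR algebra.

For $V = 0$, this group exists for every self-adjoint $h$.  For $V \neq 0$, the standard constructions go back to Robinson \cite{Robinson1968} and Lieb and Robinson \cite{LR1972}; see \cite[\S 6.2]{BR1997} and \cite{NOS2006} for spins and \cite{BP2017,NSY2018} for fermions.  They treat the hopping as one more interaction, and they require at least that
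\begin{equation} \label{eq:l1}
\sup_x \sum_y |h(x,y)| < \infty.
\end{equation}
This excludes every dispersion relation that is discontinuous or unbounded.  For instance, it excludes the hopping $i(-1)^{x-y}/(x-y)$ of the $1/r$ Hubbard chain \cite{GR1992} and of SLAC fermions \cite{DWY1976}, as well as the hopping $|x-y|^{-\alpha}$ on $\Z^d$ for $\alpha \leq d$.

In the continuum, Gebert, Nachtergaele, Reschke, and Sims \cite{GNRS2020} constructed the dynamics for a pair interaction smeared by a Gaussian form factor, when $h$ is a Schr\"odinger operator with a sufficiently regular potential.  The assumptions on the potential were relaxed by Hinrichs, Lemm, and Siebert \cite{HLS2025}, and Bachmann and De Nittis \cite{BD2025} gave an approach through localized frames.  These constructions also rest on spatial estimates for the one-particle problem.  For interactions without a form factor, which we do not consider, see \cite{LLS2026,Siebert2026}.

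Our first problem is whether the interacting dynamics needs any assumption on $h$ beyond self-adjointness.

\subsection{Light Cones for Long-Range Systems}

A Lieb--Robinson bound is a quantitative form of the thermodynamic limit.  It says that an evolved local observable stays close in norm to the algebra of a ball of radius $R$ up to some time $t(R)$, which describes the \emph{light cone}.  Suppose that the couplings decay like $|x-y|^{-\alpha}$.  For $\alpha > d$, Hastings and Koma \cite{HK2006} proved that $t(R) \gtrsim \log R$, and sharper cones for larger $\alpha$ were obtained in \cite{CL2019,KS2020,Tran2020,Tran2021}.  We refer to \cite{CLY2023} for a survey.

In the \emph{strongly long-range} regime $\alpha \leq d$, the general operator-norm bounds for interacting systems depend on the volume and give no cone in the limit \cite{Guo2020}.  For spins, locality really can break down \cite{EWMK2013}.  Guo, Tran, Childs, Gorshkov, and Gong \cite{Guo2020} showed that free fermions behave better, because the norm of $\sum_y f(y) a_y$ is the $\ell^2$ norm of $f$ rather than its $\ell^1$ norm.  Square summability can also be exploited for interacting systems if one uses the normalized Hilbert--Schmidt norm, as in \cite{Lucas2020}.  However, that norm describes only the infinite-temperature state, and it does not yield a dynamics on the $C^*$-algebra.

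Our second problem is whether interacting fermions with $\alpha \leq d$ have a light cone in operator norm, and what its shape is.  To our knowledge, both problems were open even for the $1/r$ Hubbard chain.

\subsection{Main Results}

We assume that $V$ is a sum of even monomials of bounded degree, such that the total strength of the terms containing any one mode is bounded (Definition \ref{def:interaction}).

{\bf Existence of the Dynamics:} Theorem \ref{thm:existence} shows that \eqref{eq:formal} generates a strongly continuous automorphism group $\tau_t$ for \emph{every} self-adjoint $h$.  The group depends continuously on $h$ in the strong resolvent sense and is independent of how the interaction is cut off.

{\bf Continuum Fermions:} Corollary \ref{cor:continuum} extends the existence theorems of \cite{GNRS2020,HLS2025} to every self-adjoint operator on $L^2(\R^d)$ and every integrable pair potential.  This includes singular external potentials and magnetic fields.

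{\bf Transference of Propagation Estimates:} Theorem \ref{thm:transference} considers any division of the modes into levels $0,1,2,\dots$.  If the blocks of $e^{ith}$ between distinct levels decay exponentially in operator norm, and the interaction decays similarly, then the interacting dynamics has a linear light cone in the level.  The constants do not depend on the number of modes in a level.

{\bf Optimal Light Cones:} Suppose that $h$ is bounded on $\ell^2(\Z^d)$, that $|h(x,y)| \leq J(1+|x-y|)^{-\alpha}$, and that $V$ has finite range.  Let $\A_R$ be the algebra of the ball of radius $R$.  Theorem \ref{thm:cones} shows that for each local observable $A$,
\[
\dist(\tau_t(A), \A_R) \leq C e^{c|t|} \times
\begin{cases}
R^{-\kappa} & \text{if } \alpha = d, \text{ for any } \kappa < d/2, \\
(\log R)^{-\kappa} & \text{if } d/2 < \alpha < d, \text{ for any } \kappa > 0.
\end{cases}
\]
The second estimate also holds for the hopping $|x-y|^{-\alpha}$ with any $\alpha > 0$, with no volume-dependent normalization.  Proposition \ref{prop:optimal} shows that the resulting cones $\log R$ and $\log\log R$, the exponent $d/2$, and the threshold $\alpha = d/2$ cannot be improved.

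The proofs are organized as follows.

{\bf \S \ref{sec:CAR} Polynomials in the CAR Algebra:} We measure an observable by its degree as a polynomial in the fields, since the free dynamics preserves the degree whatever $h$ may be.  The commutator of $V$ with a polynomial is bounded by a constant times the degree.  For spin systems, this inequality is due to Kuwahara \cite{Kuwahara2016}, who also used stepwise truncation to bound the growth of the degree.  We need a version in which each field in $V$ is deformed by a bounded operator.

{\bf \S \ref{sec:existence} The Infinite-Volume Dynamics:} The two facts just mentioned give a Dyson series whose radius of convergence is independent of $h$.

{\bf \S \ref{sec:propagation} Propagation Estimates:} This section contains the main new argument.  We track the degree beyond every level simultaneously, and we expand only in the terms beyond a given level while resumming the others.

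{\bf \S \ref{sec:powerlaw} Power-Law Hopping:} We verify the one-particle hypothesis for suitable spherical shells and construct the extremal examples.

We have not optimized the constants.  Our optimality statements concern the class of all bounded hopping matrices with a given decay; a particular model may have a narrower cone.

\section{Polynomials in the CAR Algebra} \label{sec:CAR}

\subsection{Basics of the CAR Algebra}

For a Hilbert space $\fh$, let $\A(\fh)$ be the $C^*$-algebra generated by the annihilation operators $a(f)$ on the antisymmetric Fock space over $\fh$.  The map $f \mapsto a^*(f)$ is linear.  We write $a^\#$ for either $a$ or $a^*$, so that $\norm{a^\#(f)} = \norm{f}$.  We use the following standard facts (see \cite[\S 5.2]{BR1997}), where $\mathfrak{m} \subseteq \fh$ is a closed subspace with orthogonal projection $P$.
\begin{enumerate}[(F1)]
\item Even elements of $\A(\mathfrak{m})$ commute with $\A(\mathfrak{m}^\perp)$.
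\item A unitary $U$ on $\fh$ induces an automorphism $\alpha_U$ with $\alpha_U(a^\#(f)) = a^\#(Uf)$.  If $U_n \to U$ strongly, then $\alpha_{U_n} \to \alpha_U$ pointwise in norm.
\item Compression to the Fock space over $\mathfrak{m}$ is a contractive $\A(\mathfrak{m})$-bimodule map $E: \A(\fh) \to \A(\mathfrak{m})$.  It acts on a normal-ordered product by replacing each factor $a^\#(f)$ with $a^\#(Pf)$.
\end{enumerate}

From now on, $\Omega$ is a countable set of modes, $\fh = \ell^2(\Omega)$ has the standard basis $(e_x)$, and we write $\A = \A(\fh)$ and $a_x^\# = a^\#(e_x)$.

\begin{definition}
A \emph{monomial} is a finite product of operators $a_x^\#$ in any order.  For $Y \subseteq \Omega$ and real $n \geq 0$, we denote by $\Po_n(Y)$ the closed linear span of the monomials having at most $n$ factors with index in $Y$.  We set $\Po_n = \Po_n(\Omega)$.
\end{definition}

These spaces are closed under adjoints, and $\bigcup_n \Po_n$ is dense in $\A$.  Since $\Po_n$ contains every product of at most $n$ operators $a^\#(f)$, it is invariant under every $\alpha_U$.

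\subsection{Interactions}

Fix an even integer $k \geq 2$.

\begin{notation}
A \emph{label} $\nu$ is a formal normal-ordered word $a_{x_1}^* \cdots a_{x_j}^* a_{x_{j+1}} \cdots a_{x_q}$ of even length $q$ with $2 \leq q \leq k$.  We write $x \in \nu$ if $x$ is one of its indices, and we denote the corresponding monomial by $a_\nu$.  If $K = (K_1,\dots,K_k)$ is a tuple of bounded operators on $\fh$, then $a_\nu[K]$ is obtained from $a_\nu$ by replacing the $\mu$th factor $a^\#(e_{x_\mu})$ with $a^\#(K_\mu e_{x_\mu})$ for each $\mu$.
\end{notation}

\begin{definition} \label{def:interaction}
An \emph{interaction} is a complex function $v$ on the set of labels such that
\[
\norm{v} := \sup_{x \in \Omega} \sum_{\nu \ni x} |v(\nu)| < \infty.
\]
It is \emph{confined} if $\sum_\nu |v(\nu)| < \infty$.  In that case we set $V = \re \sum_\nu v(\nu) a_\nu \in \A$, where $\re X = (X + X^*)/2$.
\end{definition}

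\subsection{A Bernstein Inequality}

Bernstein's inequality \cite[Chapter 11]{Boas1954} states that an entire function $F$ of exponential type at most $\omega$ satisfies $|F'(0)| \leq \omega \sup_{\R} |F|$.  By composing with linear functionals, it extends to Banach-valued functions.

\begin{lemma} \label{lem:commuting}
Let $\mathfrak{n}_1, \dots, \mathfrak{n}_s$ be mutually orthogonal subspaces of a Hilbert space, and let $W = \sum_j W_j$, where $W_j \in \A(\mathfrak{n}_j)$ is even and self-adjoint with $\norm{W_j} \leq w$.  Let $B$ be a linear combination of products of operators $a^\#(f)$, such that in each product all but at most $n$ of the vectors $f$ are orthogonal to $\bigoplus_j \mathfrak{n}_j$.  Then $\norm{[W,B]} \leq 2wn \norm{B}$.
\end{lemma}

\begin{proof}
After expanding, we may assume that every vector lies in some $\mathfrak{n}_j$ or is orthogonal to all of them.  Let $B'$ be one of the products.  By (F1), the $W_j$ commute with each other, and all but at most $n$ of them commute with $B'$.  Hence $\norm{e^{i\zeta W} B' e^{-i\zeta W}} \leq e^{2wn|\zeta|} \norm{B'}$ for complex $\zeta$.  Therefore $F(\zeta) = e^{i\zeta W} B e^{-i\zeta W}$ has exponential type at most $2wn$.  Its norm equals $\norm{B}$ on the real line, and $F'(0) = i[W,B]$.
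\end{proof}

\begin{proposition} \label{prop:Bernstein}
Let $v$ be confined, let $K_1,\dots,K_k$ be contractions, and let $W = \sum_\nu v(\nu) a_\nu[K]$.  Suppose that every vector $K_\mu e_{x_\mu}$ occurring in a term with $v(\nu) \neq 0$ lies in $\ell^2(Y)$.  Then
\begin{equation} \label{eq:Bernstein}
\norm{[W,B]} \leq c_k \norm{v}\, n \norm{B} \quad \text{for } B \in \Po_n(Y), \qquad c_k := 4k^{1+k/2}.
\end{equation}
The same estimate holds for $W^*$ and $\re W$.
\end{proposition}

\begin{proof}
By approximation, we may assume that $v$ has finite support and that $B$ is a finite linear combination of the monomials spanning $\Po_n(Y)$.  Replacing $K_\mu$ by $1_Y K_\mu$ does not change $W$, so we may also assume that each $K_\mu$ has range in $\ell^2(Y)$.

{\bf Step 1:} We remove the operators $K_\mu$ by a dilation.  The map $T: \fh^k \to \fh$ given by $T(f_1,\dots,f_k) = k^{-1/2} \sum_\mu K_\mu f_\mu$ is a contraction.  Hence $\widehat{T} = (T, (1-T^*T)^{1/2})$ is an isometry $\fh^k \to \fh \oplus \fh^k$.  Let $e_{x,\mu}$ be the image under $\widehat{T}$ of the vector $e_x$ in the $\mu$th summand.  These vectors are orthonormal, they are orthogonal to $\ell^2(\Omega \setminus Y) \subseteq \fh$, and the projection of $e_{x,\mu}$ onto $\fh$ is $k^{-1/2} K_\mu e_x$.

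Let $\widehat{a}_\nu$ be obtained from $a_\nu$ by replacing the $\mu$th factor with $k^{1/2} a^\#(e_{x_\mu,\mu})$, and let $\widehat{W} = \sum_\nu v(\nu) \widehat{a}_\nu$.  By (F3), we have $[W,B] = E([\widehat{W},B])$, where $E$ is the compression onto $\A(\fh)$.  So it suffices to estimate $[\widehat{W},B]$.

{\bf Step 2:} As in \cite{Kuwahara2016}, we write $\widehat{W}$ as an average of sums of commuting terms.  Give each label with $v(\nu) \neq 0$ an independent exponential clock of rate $|v(\nu)|$.  Select $\nu$ if its clock rings before the clock of every other label that shares an index with $\nu$.  The selected labels have disjoint index sets, and $\nu$ is selected with probability $\pi_\nu \geq |v(\nu)| / (k \norm{v})$.  Thus $\widehat{W}$ is the expectation of
\[
\sum_{\nu \text{ selected}} \pi_\nu^{-1} v(\nu)\, \widehat{a}_\nu.
\]
The terms of this sum are even, have norm at most $k^{1+k/2} \norm{v}$, and belong to the algebras of the mutually orthogonal subspaces $\operatorname{span}\{e_{x,\mu} : x \in \nu,\ \mu \leq k\}$.  Applying Lemma \ref{lem:commuting} to the real and imaginary parts gives \eqref{eq:Bernstein}.  The last claim follows from $[W^*,B] = -[W,B^*]^*$.
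\end{proof}

\section{The Infinite-Volume Dynamics} \label{sec:existence}

\subsection{Construction}

Let $h$ be self-adjoint on $\fh$, and abbreviate $\alpha_t = \alpha_{e^{ith}}$.  If $v$ is confined, then $H = d\Gamma(h) + V$ is self-adjoint on the Fock space, and $\tau_t^{h,v}(A) = e^{itH} A e^{-itH}$ is a strongly continuous automorphism group of $\A$.  It is the perturbation of $\alpha_t$ by the bounded derivation $\delta_v = i[V,\cdot]$, so for $t \geq 0$ it is given by the Dyson series (see \cite[\S 5.4.1]{BR1997})
\begin{equation} \label{eq:Dyson}
\sum_{j=0}^\infty \int_{0 \leq s_1 \leq \dots \leq s_j \leq t} \alpha_{t-s_j} \delta_v \alpha_{s_j-s_{j-1}} \cdots \delta_v \alpha_{s_1}(A)\, ds_1 \cdots ds_j.
\end{equation}
Negative times correspond to replacing $(h,v)$ with $(-h,-v)$.

\begin{definition}
We write $(h_n,v_n) \to (h,v)$ if $h_n \to h$ in the strong resolvent sense, $\sup_n \norm{v_n} < \infty$, and $\sum_{\nu \ni x} |v_n(\nu) - v(\nu)| \to 0$ for every $x \in \Omega$.
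\end{definition}

For example, $v_n$ could be the restriction of $v$ to the labels with all indices in $\Lambda_n$, where the finite sets $\Lambda_n$ increase to $\Omega$.  One may take $h_n = h$, or $h_n = 1_{\Lambda_n} h 1_{\Lambda_n}$ if the finitely supported vectors form a core for $h$.

\begin{theorem} \label{thm:existence}
The assignment $(h,v) \mapsto \tau^{h,v}$ extends uniquely to all self-adjoint operators $h$ and all interactions $v$ in such a way that
\begin{enumerate}[(1)]
\item $\tau^{h,v}$ is a strongly continuous group of $*$-automorphisms of $\A$;
\item if $(h_n,v_n) \to (h,v)$ and $A \in \A$, then $\tau_t^{h_n,v_n}(A) \to \tau_t^{h,v}(A)$ in norm, uniformly for $t$ in compact sets.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1:} Let $B$ be a finite linear combination of monomials with at most $m$ factors.  Only the labels containing an index of $B$ contribute to
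\[
\delta_v(B) := i \sum_\nu [\re(v(\nu) a_\nu), B],
\]
and the restriction of $v$ to these labels is confined.  By Proposition \ref{prop:Bernstein}, $\delta_v$ extends to a map $\Po_m \to \Po_{m+k}$ of norm at most $c_k \norm{v} m$.  If $(h_n,v_n) \to (h,v)$, then $\delta_{v_n}(B) \to \delta_v(B)$ for each such $B$, and hence for all $B \in \Po_m$ by uniform boundedness.

{\bf Step 2:} Suppose that $\norm{v} \leq g$ and $A \in \Po_m$.  Because $\alpha_s$ is isometric and preserves each $\Po_n$, the $j$th term of \eqref{eq:Dyson} is well defined and has norm at most
\[
\frac{(c_k g t)^j}{j!}\, m(m+k) \cdots (m+(j-1)k) \norm{A}.
\]
These bounds are summable for $t \leq t_1 := 1/(2k c_k g)$.  Note that $t_1$ is independent of $m$ and $h$.

Now let $(h_n,v_n) \to (h,v)$ with $\norm{v_n} \leq g$.  Then $e^{ish_n} \to e^{ish}$ strongly, uniformly for bounded $s$.  By (F2) and Step 1, each integrand in \eqref{eq:Dyson} converges uniformly in the time variables.  Therefore the sum of the series for $(h_n,v_n)$ converges to the sum for $(h,v)$, uniformly for $|t| \leq t_1$.

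{\bf Step 3:} Given $(h,v)$, let $v_n$ be the restrictions of $v$ to finite sets $\Lambda_n \uparrow \Omega$.  By Step 2, $\tau_t^{h,v_n}(A)$ converges uniformly for $|t| \leq t_1$ whenever $A \in \bigcup_m \Po_m$.  Since automorphisms are isometric, the same holds for all $A \in \A$.  Writing $\tau_t = (\tau_{t/N})^N$ extends the convergence to every compact time interval.  The limit $\tau^{h,v}$ is a strongly continuous group of $*$-homomorphisms, and hence of automorphisms.  For small times it is given on $\bigcup_m \Po_m$ by \eqref{eq:Dyson}, so the same argument proves (2) for a general sequence.  Uniqueness follows from (2).
\end{proof}

\begin{remark}
The condition $\norm{v} < \infty$ cannot be dropped in the same way as \eqref{eq:l1}.  Take $h = 0$ and $V_\Lambda = \sum_{y \in \Lambda \setminus \{0\}} W(y) n_0 n_y$, where $n_y = a_y^* a_y$ and $W \geq 0$ tends to zero but is not summable.  The evolution of $a_0$ is $\exp(-it \sum_{y \in \Lambda \setminus \{0\}} W(y) n_y)\, a_0$, which has no norm limit for $t \neq 0$.
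\end{remark}

\subsection{Continuum Fermions}

\begin{corollary} \label{cor:continuum}
Let $h$ be any self-adjoint operator on $L^2(\R^d)$, let $W \in L^1(\R^d)$ be real, and let $\varphi$ be a Schwartz function with translates $\varphi_x$.  For bounded measurable $\Lambda \subseteq \R^d$, set
\[
H_\Lambda = d\Gamma(h) + \frac{1}{2} \int_\Lambda \int_\Lambda W(x-y)\, a^*(\varphi_x) a^*(\varphi_y) a(\varphi_y) a(\varphi_x)\,dx\,dy.
\]
As $\Lambda \uparrow \R^d$, the automorphisms $A \mapsto e^{itH_\Lambda} A e^{-itH_\Lambda}$ of $\A(L^2(\R^d))$ converge pointwise in norm to a strongly continuous group.
\end{corollary}

\begin{proof}
Use the orthonormal basis $(e_\omega)$, $\omega = (z,n) \in \Z^d \times \Z_{\geq 0}^d$, of tensor products of Legendre polynomials on the cubes $z + [0,1]^d$.  Let $c_\omega(x) = \ip{e_\omega, \varphi_x}$.  The Legendre operator is symmetric on smooth functions on a closed cube, so repeated integration by parts gives $|c_\omega(x)| \leq C_m (1+|x-z|)^{-m} (1+|n|)^{-m}$ for every $m$.  Hence $\sup_x \sum_\omega |c_\omega(x)|$ and $\sup_\omega \int |c_\omega(x)|\,dx$ are both at most some constant $C$.

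Expanding the four fields in this basis expresses the interaction in $H_\Lambda$ through a confined $v_\Lambda$ with $k = 4$ and $\norm{v_\Lambda} \leq 2C^4 \norm{W}_{L^1}$.  The same formula with $\Lambda = \R^d$ defines an interaction $v$, and $(h,v_\Lambda) \to (h,v)$ by dominated convergence.  Now apply Theorem \ref{thm:existence}.
\end{proof}

\section{Propagation Estimates} \label{sec:propagation}

\subsection{Levels and Profiles}

Fix a \emph{level function} $\rho: \Omega \to \Z_{\geq 0}$.  Let $P_j$ be the projection onto $\ell^2(\{\rho = j\})$, with $P_j = 0$ for $j < 0$, and let $\Omega_l = \{\rho \geq l\}$.

\begin{definition}
For a bounded operator $K$ on $\fh$ and $p \in \Z$, let $K^{(p)} = \sum_j P_{j+p} K P_j$, so that $\norm{K^{(p)}} = \sup_j \norm{P_{j+p} K P_j}$.  For an interaction $v$, let $v_o$ be its restriction to the labels on whose indices $\max \rho - \min \rho = o$.  We define
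\[
\norm{K}_\rho = \sum_{p \in \Z} 2^{|p|} \norm{K^{(p)}}, \qquad \norm{v}_\rho = \sum_{o \geq 0} 2^o \norm{v_o}.
\]
\end{definition}

The first norm is submultiplicative and invariant under adjoints.  In particular, $\norm{e^{ith}}_\rho \leq e^{|t| \norm{h}_\rho}$ for bounded $h$.

\begin{definition}
The \emph{profile} of a monomial is the sequence $(n_l)_{l \geq 0}$, where $n_l$ is the number of its factors with index in $\Omega_l$.  For $M > 0$, we denote by $\Ro_M$ the closed linear span of the monomials with $n_l \leq 2^{-l} M$ for all $l$.
\end{definition}

Thus an element of $\Ro_M$ has degree at most $M$ and involves only the levels $l \leq \log_2 M$.  We will show that, up to small errors, the dynamics increases $M$ at most exponentially in time.

The difficulty is that a polynomial of degree $M$ is acted on about $M$ times per unit time.  If we simply truncated the Dyson series, all of these steps could be spent moving one field outward.  We must show instead that only about $2^{-l} M$ of them involve the levels beyond $l$.

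\subsection{The Short-Time Estimate}

\begin{proposition} \label{prop:short}
Let $v$ be confined with $\norm{v}_\rho \leq g$.  For $t \in [0,1]$, let $K(t) = (K_1(t),\dots,K_k(t))$ be strongly continuous with $\norm{K_\mu(t)}_\rho \leq b$, where $b \geq 1$.  Let $H(t) = \re \sum_\nu v(\nu) a_\nu[K(t)]$, and let $\sigma_t$ be the automorphisms determined by
\[
\partial_t \sigma_t(B) = i[H(t), \sigma_t(B)], \qquad \sigma_0 = \id.
\]
Set $\gamma = 4k^2 c_k b^k g$.  If $\gamma t \leq 1/16$, then for all $M > 0$, $B \in \Ro_M$, and $\lambda \geq 1$,
\begin{equation} \label{eq:short}
\dist\bigl(\sigma_t(B), \Ro_{(1+k\lambda)M}\bigr) \leq \frac{2}{\lambda} \norm{B}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that $\norm{B} = 1$, and write $N_l = 2^{-l} M$.

{\bf Step 1:} We decompose the Hamiltonian by levels.  In each term of length $q$, substitute $K_\mu = \sum_p K_\mu^{(p)}$.  This produces a sum over $\nu$ and $\mathbf{p} \in \Z^q$, which converges absolutely and uniformly in $t$.  In the term indexed by $(\nu,\mathbf{p})$, the $\mu$th vector lies in level $\rho(x_\mu) + p_\mu$.  Let $H_{j,r}(t)$ be the real part of the sum of the terms whose highest level is $j$ and whose lowest level is $j - r$, and let $H_j = \sum_r H_{j,r}$.

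We claim that there are numbers $g_r(t) \geq 0$ with
\begin{equation} \label{eq:gr}
\sum_{r \geq 0} 2^r g_r(t) \leq \frac{\gamma}{4k}
\end{equation}
such that, for all $l \geq 0$ and all complex numbers $z_j$ with $|z_j| \leq 1$,
\begin{equation} \label{eq:levelBernstein}
\norm[\Big]{\Bigl[\sum_{j \geq l} z_j H_{j,r}(t), X\Bigr]} \leq g_r(t)\, n \norm{X} \quad \text{for } X \in \Po_n(\Omega_{\max(l-r,0)}).
\end{equation}
Indeed, fix $q$ and $\mathbf{p}$, and let $|\mathbf{p}| = \sum_\mu |p_\mu|$.  All vectors in the terms that contribute to \eqref{eq:levelBernstein} lie in $\ell^2(\Omega_{\max(l-r,0)})$, and only the parts $v_o$ with $o + |\mathbf{p}| \geq r$ can contribute.  We apply Proposition \ref{prop:Bernstein} after normalizing the operators $K_\mu^{(p_\mu)}$ and absorbing $z_j$ or $\overline{z_j}$ into the coefficients.  This gives \eqref{eq:levelBernstein} with
\[
g_r(t) = c_k \sum_q \sum_{\mathbf{p} \in \Z^q} \prod_{\mu=1}^q \norm{K_\mu^{(p_\mu)}(t)} \sum_{o \geq r - |\mathbf{p}|} \norm{v_o}.
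\]
There are $k/2$ values of $q$, and $\sum_{r \leq o + |\mathbf{p}|} 2^r \leq 2^{1+o+|\mathbf{p}|}$.  Hence $\sum_r 2^r g_r(t) \leq k c_k b^k g$, which is \eqref{eq:gr}.

{\bf Step 2:} Substitute $H = \sum_j H_j$ in the Dyson series for $\sigma_t(B)$.  For a finitely supported sequence $\bu = (u_j)_{j \geq 0}$ of nonnegative integers, let $B_\bu(t)$ be the sum of the terms in which $H_j$ occurs exactly $u_j$ times for each $j$.  Since $v$ is confined, $\sigma_t(B) = \sum_\bu B_\bu(t)$ converges absolutely.  Write $U_l = \sum_{j \geq l} u_j$.  Multiplication by $H_j$ adds at most $k$ factors to a monomial, all at levels $\leq j$.  Therefore
\begin{equation} \label{eq:profile}
B_\bu(t) \in \overline{\operatorname{span}}\, \{\text{monomials with } n_l \leq N_l + kU_l \text{ for all } l\}.
\end{equation}

Call a sequence $z = (z_j)$ \emph{$l$-admissible} if $z_j = 1$ for $j < l$ and $|z_j| = 1$ for $j \geq l$.  For such $z$, define
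\[
B_u^l(z,t) = \sum_{\bu:\, U_l = u} z^\bu B_\bu(t), \qquad z^\bu = \prod_j z_j^{u_j}.
\]
With the convention $B_{-1}^l = 0$, these functions satisfy
\[
\partial_t B_u^l = i\Bigl[\sum_{j < l} H_j, B_u^l\Bigr] + i\Bigl[\sum_{j \geq l} z_j H_j, B_{u-1}^l\Bigr],
\]
with initial value $B$ for $u = 0$ and zero for $u \geq 1$.  The first term on the right generates isometries, because $\sum_{j<l} H_j$ is self-adjoint.  Hence
\begin{equation} \label{eq:Duhamel}
\norm{B_0^l(z,t)} = 1, \qquad \norm{B_{u+1}^l(z,t)} \leq \int_0^t \norm[\Big]{\Bigl[\sum_{j \geq l} z_j H_j(s), B_u^l(z,s)\Bigr]}\,ds.
\end{equation}

{\bf Step 3:} For $N > 0$, let $\Theta(N,u) = N(N+1) \cdots (N+u-1)/u!$, with $\Theta(N,0) = 1$.  We claim that for all $l$, $u$, and $l$-admissible $z$,
\begin{equation} \label{eq:key}
\norm{B_u^l(z,t)} \leq \Theta(N_l,u) (\gamma t)^u \quad \text{whenever } \gamma t \leq 1/16.
\end{equation}
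For $u \geq 1$ we have $\Theta(N,u) = (N/u) \Theta(N+1,u-1)$.  Moreover, $\Theta(N+1,j) \geq 1$ and $\sum_j \Theta(N+1,j) 2^{-j} = 2^{N+1}$.  It follows that
\begin{equation} \label{eq:Theta}
\Theta(N,u) \leq \frac{N}{u} 2^{N+u} \quad (u \geq 1), \qquad (N+u) \Theta(N,u) \geq N \quad (u \geq 0).
\end{equation}

We prove \eqref{eq:key} by induction on $l$ and, for fixed $l$, by induction on $u$.  The case $u = 0$ is contained in \eqref{eq:Duhamel}.  Suppose that \eqref{eq:key} holds for the pair $(l,u)$ and for all pairs with a smaller first entry.  Fix $s$ with $x := \gamma s \leq 1/16$, fix $r \geq 0$, and let $l' = \max(l-r,0)$, so that $N_{l'} \leq 2^r N_l$.  Decompose
\[
B_u^l(z,s) = \sum_{w \geq 0} C_w,
\]
where $C_w$ is the sum of the terms with $U_{l'} = u + w$.

If $l' = l$, then $C_w = 0$ for $w \geq 1$.  If $l' < l$, let $z^\omega$ be obtained from $z$ by multiplying the entries $z_j$, $j \geq l$, by $e^{i\omega}$.  Then $z^\omega$ is $l'$-admissible, and
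\[
C_w = \frac{1}{2\pi} \int_0^{2\pi} e^{-iu\omega} B_{u+w}^{l'}(z^\omega,s)\,d\omega.
\]
So in either case $\norm{C_w} \leq \Theta(N_{l'},u+w) x^{u+w}$ for $w \geq 1$.  Set $w_0 = N_{l'} + u$.  For $w > w_0$, the first estimate in \eqref{eq:Theta} gives $w \norm{C_w} \leq N_{l'} x^u (4x)^w$.  Summing and using the second estimate,
\begin{equation} \label{eq:tail}
\sum_{w > w_0} w \norm{C_w} \leq \frac{1}{3} N_{l'} x^u \leq \frac{2^r}{3} (N_l + u) \Theta(N_l,u) x^u.
\end{equation}

By \eqref{eq:profile}, we have $C_w \in \Po_{k(w_0+w)}(\Omega_{l'})$.  In particular, $\sum_{w \leq w_0} C_w$ lies in $\Po_{2kw_0}(\Omega_{l'})$, and its norm is at most $\norm{B_u^l(z,s)} + \sum_{w > w_0} \norm{C_w}$.  We apply \eqref{eq:levelBernstein} once to this whole sum, and separately to each $C_w$ with $w > w_0$.  This yields
\begin{align*}
\norm[\Big]{\Bigl[\sum_{j \geq l} z_j H_{j,r}(s), B_u^l(z,s)\Bigr]}
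&\leq g_r(s) \Bigl( 2kw_0 \norm{B_u^l(z,s)} + 4k \sum_{w > w_0} w \norm{C_w} \Bigr) \\
&\leq 4k\, 2^r g_r(s)\, (N_l + u) \Theta(N_l,u) x^u,
\end{align*}
where we used $w_0 \leq 2^r (N_l + u)$, the induction hypothesis for $(l,u)$, and \eqref{eq:tail}.  Summing over $r$ with \eqref{eq:gr} and inserting the result in \eqref{eq:Duhamel}, we obtain
\[
\norm{B_{u+1}^l(z,t)} \leq \int_0^t \gamma (N_l + u) \Theta(N_l,u) (\gamma s)^u\,ds = \Theta(N_l,u+1) (\gamma t)^{u+1}.
\]
This proves \eqref{eq:key}.

{\bf Step 4:} Let $B'$ be the sum of $B_\bu(t)$ over those $\bu$ which satisfy $U_l \leq \lambda N_l$ for every $l$.  By \eqref{eq:profile}, $B' \in \Ro_{(1+k\lambda)M}$.

For any other $\bu$, there is a largest index $l$ such that $u := U_l > \lambda N_l$.  We group these $\bu$ according to $l$ and the sequence $(u_j)_{j \geq l}$.  Within a group, the entries $u_0,\dots,u_{l-1}$ are unrestricted.  Hence the sum of $B_\bu(t)$ over the group is a Fourier coefficient of $B_u^l(z,t)$ in the variables $(z_j)_{j \geq l}$, and its norm is bounded by the right side of \eqref{eq:key}.  Given $l$ and $u$, a group is determined by the integers $U_j \leq \lambda N_j$ for $j > l$.  So the number of groups is at most
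\[
\prod_{j > l} (1 + \lfloor \lambda N_j \rfloor) \leq 2^{\lambda N_l} \leq 2^u.
\]
Since $N_l < u$, \eqref{eq:Theta} gives $\Theta(N_l,u) \leq 4^u N_l / u$.  Altogether,
\[
\norm{\sigma_t(B) - B'} \leq \sum_{u \geq 1} \frac{(8\gamma t)^u}{u} \sum_{l:\, N_l < u/\lambda} N_l \leq \sum_{u \geq 1} \frac{2^{-u}}{u} \cdot \frac{2u}{\lambda} = \frac{2}{\lambda}. \qedhere
\]
\end{proof}

\subsection{The Transference Theorem}

\begin{theorem} \label{thm:transference}
Let $h$ be self-adjoint with $\sup_{|t| \leq 1} \norm{e^{ith}}_\rho \leq b$, let $\norm{v}_\rho \leq g$, and let $\tau = \tau^{h,v}$.  For each $\theta \in (0,1)$, there are constants $C$ and $c$, depending only on $k$, $b$, $g$, and $\theta$, such that for all $t \in \R$, $M, M' > 0$, and $A \in \Ro_M$,
\begin{equation} \label{eq:transference}
\dist(\tau_t(A), \Ro_{M'}) \leq C e^{c|t|} (M/M')^\theta \norm{A}.
\end{equation}
In particular, if $A$ is a polynomial of degree at most $m \geq 1$ in the fields at levels $\leq l$, then for every integer $L \geq 1$,
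\begin{equation} \label{eq:LR}
\dist\bigl(\tau_t(A), \A(\ell^2(\{\rho < L\}))\bigr) \leq 2C\, m^\theta e^{c|t|}\, 2^{-\theta(L-l)} \norm{A}.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:existence}, it suffices to consider confined $v$.  We may also assume that $t \geq 0$ and $M' \geq M$.

{\bf Step 1:} Define
\[
\norm{X}_* = \inf \Bigl\{ \sum_{n \geq 0} 2^{n\theta} \norm{X_n} : X = \sum_{n \geq 0} X_n,\ X_n \in \Ro_{2^n M} \Bigr\} \in [0,\infty].
\]
Then $\norm{A}_* \leq \norm{A}$ and $\dist(X,\Ro_{M'}) \leq (M/M')^\theta \norm{X}_*$.

Suppose that an automorphism $\sigma$ satisfies \eqref{eq:short} for all values of $M$, $B$, and $\lambda$.  Then for $X \in \Ro_{2^n M}$ and $j \geq 0$, we have
\[
\dist(\sigma(X), \Ro_{2^{n+j} M}) \leq 2(k+1) 2^{-j} \norm{X},
\]
the case $2^j < k+1$ being trivial.  Choose $Y_j \in \Ro_{2^{n+j} M}$ within twice this bound of $\sigma(X)$, and write $\sigma(X) = Y_0 + \sum_{j \geq 1} (Y_j - Y_{j-1})$.  Since $\theta < 1$, this shows that $\norm{\sigma(X)}_* \leq C_1 2^{n\theta} \norm{X}$ with $C_1 = C_1(k,\theta)$.  Consequently
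\begin{equation} \label{eq:star}
\norm{\sigma(X)}_* \leq C_1 \norm{X}_* \quad \text{for all } X.
\end{equation}

{\bf Step 2:} We claim that if $U$ is unitary with $\norm{U}_\rho \leq b$, then $\norm{\alpha_U(X)}_* \leq C_2 \norm{X}_*$ with $C_2 = C_2(k,b,\theta)$.  To obtain a bounded generator, we use a doubling trick as in \cite{ANW2011}.  On $\fh \oplus \fh$, with the same level function on both copies, let
\[
S = \begin{bmatrix} 0 & iU^* \\ -iU & 0 \end{bmatrix}.
\]
Then $S = S^*$, $S^2 = 1$, and $\norm{S}_\rho \leq 2b$.  Moreover, $e^{i\pi S/2} = iS$ maps $f \oplus 0$ to $0 \oplus Uf$.

Let $S_\Lambda$ be the compression of $S$ to a finite set $\Lambda$ of modes.  Then $\norm{S_\Lambda}_\rho \leq 2b$, and
\[
d\Gamma(S_\Lambda) = \sum_{x \in \Lambda} a^*(S_\Lambda e_x)\, a(e_x)
\]
is a Hamiltonian of the form in Proposition \ref{prop:short}, with $(b,g)$ replaced by $(2b,1)$.  Letting $\Lambda$ increase to the set of all modes and using (F2), we see that $\alpha_{e^{isS}}$ satisfies \eqref{eq:short} for $0 \leq s \leq s_0(k,b)$.  By iterating \eqref{eq:star}, the automorphism $\alpha_{iS}$ is bounded for the norm $\norm{\cdot}_*$ of the doubled system.

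Finally, $\alpha_U$ is the composition of the inclusion of the first copy, the map $\alpha_{iS}$, and the compression $E$ onto the second copy.  By (F3), $E$ sends a monomial to a scalar multiple of the product of its factors from the second copy.  Hence $E$ preserves the spaces $\Ro_{2^n M}$ and is contractive for $\norm{\cdot}_*$.  This proves the claim.

{\bf Step 3:} The automorphisms $\sigma_s = \alpha_{-s} \tau_s$ satisfy $\partial_s \sigma_s(X) = i[\alpha_{-s}(V), \sigma_s(X)]$.  So Proposition \ref{prop:short} applies with $K_\mu(s) = e^{-ish}$.  By Steps 1 and 2,
\[
\norm{\tau_s(X)}_* \leq C_1 C_2 \norm{X}_* \quad \text{for } 0 \leq s \leq t_0 := \min(1, 1/(16\gamma)).
\]
The group property gives $\norm{\tau_t(A)}_* \leq (C_1 C_2)^{1+t/t_0} \norm{A}$, which implies \eqref{eq:transference}.  To obtain \eqref{eq:LR}, take $M = 2^l m$ and $M' = 2^{L-1}$.
\end{proof}

\begin{remark}
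Estimate \eqref{eq:LR} implies the usual form of the Lieb--Robinson bound.  Indeed, by (F1), if $B$ is any even element supported in $\Omega_L$, then $\norm{[\tau_t(A),B]}$ is at most $2\norm{B}$ times the right side of \eqref{eq:LR}.  Also, the choice $\rho \equiv 0$ is allowed for every $h$, and it gives $\dist(\tau_t(A), \Po_n) \leq C e^{c|t|} (m/n)^\theta \norm{A}$ for $A \in \Po_m$.  Thus the degree of an observable grows at most exponentially, at a rate independent of $h$.
\end{remark}

\section{Power-Law Hopping} \label{sec:powerlaw}

In this section, $\Omega = \Z^d \times \Sigma$, where $\Sigma$ is a finite set of internal states which we suppress from the notation.  We write $\A_R$ for the algebra generated by the fields in the Euclidean ball $\{|x| \leq R\}$, and we consider the condition
\begin{equation} \label{eq:decay}
|h(x,y)| \leq J (1 + |x-y|)^{-\alpha}.
\end{equation}
A translation-invariant hopping is understood as the self-adjoint operator of multiplication by its Hermitian symbol $\varepsilon \in L^1([-\pi,\pi]^d)$ in momentum space.

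\subsection{The Light Cones}

\begin{theorem} \label{thm:cones}
Let $h$ be self-adjoint, let $v$ be an interaction of finite range, and let $A \in \A_{R_0}$ with $\norm{A} \leq 1$.  Write $\Delta(t,R) = \dist(\tau_t^{h,v}(A), \A_R)$ for $t \in \R$ and $R \geq 3$.
\begin{enumerate}[(1)]
\item If $h$ is bounded and satisfies \eqref{eq:decay} with $\alpha = d$, then for each $\kappa \in (0,d/2)$ we have $\Delta(t,R) \leq C e^{c|t|} R^{-\kappa}$.
\item If $h$ is bounded and satisfies \eqref{eq:decay} with $\alpha > d/2$, then for each $\kappa > 0$ we have $\Delta(t,R) \leq C e^{c|t|} (\log R)^{-\kappa}$.
\item The conclusion of (2) holds without boundedness if $h$ is translation invariant and satisfies \eqref{eq:decay} with $\alpha > d/2$.  It also holds for $h(x,y) = |x-y|^{-\alpha} 1_{x \neq y}$ with any $\alpha > 0$.
\end{enumerate}
The constants depend only on $d$, $|\Sigma|$, $k$, $\norm{v}$, the range of $v$, $R_0$, $J$, $\alpha$, $\kappa$, and, in (1) and (2), an upper bound for $\norm{h}$.  In particular, (1) and (2) hold uniformly for all finite-volume restrictions of the system.
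\end{theorem}

For parts (2) and (3), we use shells whose radii grow doubly exponentially.

\begin{lemma} \label{lem:shells}
Let $\kappa, \eta > 0$ and $\rho(x) = \lfloor 2\kappa \log_2 \log(e + |x|) \rfloor$.  Suppose that $\norm{K} \leq D$ and
\begin{equation} \label{eq:tails}
\sum_{y:\, |y-x| \geq r} \bigl( |K(x,y)|^2 + |K(y,x)|^2 \bigr) \leq D^2 r^{-2\eta} \quad \text{for all } x \text{ and all } r \geq 1.
\end{equation}
Then $\norm{K}_\rho \leq CD$, where $C$ depends only on $d$, $|\Sigma|$, $\kappa$, and $\eta$.
\end{lemma}

\begin{proof}
With $q = 2^{1/(2\kappa)}$, level $j$ is the set where $q^j \leq \log(e+|x|) < q^{j+1}$.  It contains at most $C \exp(dq^{j+1})$ modes.  For $p$ larger than a constant $p_0$, its distance from level $j+p$ is at least $\frac{1}{2} \exp(q^{j+p})$.  After increasing $p_0$ so that $\eta q^{p_0-1} \geq d$, we estimate by the Hilbert--Schmidt norm to get
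\[
\norm{P_{j+p} K P_j} + \norm{P_j K P_{j+p}} \leq CD \exp\bigl( \tfrac{d}{2} q^{j+1} - \eta q^{j+p} \bigr) \leq CD \exp\bigl( -\tfrac{\eta}{2} q^p \bigr).
\]
For $|p| \leq p_0$, we use $\norm{K^{(p)}} \leq D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Each level function below is the integer part of a Lipschitz function, so $\norm{v}_\rho \leq C \norm{v}$.  The observable $A$ is a polynomial of bounded degree in the fields at boundedly many levels.  Since $\Delta \leq 1$, we may assume that $R$ is large.

(1) Choose $\kappa < \kappa' < d/2$, and let $\rho(x) = \lfloor \kappa' \log_2(1+|x|) \rfloor$.  Level $j$ contains at most $C 2^{jd/\kappa'}$ modes.  If $p \geq 1 + \kappa'$, $\rho(x) = j$, and $\rho(y) = j+p$, then $|x-y| \geq \frac{1}{2} 2^{(j+p)/\kappa'}$.  Therefore the squared Hilbert--Schmidt norm of $P_{j+p} h P_j$ is at most
\[
C J^2\, 2^{jd/\kappa'}\, 2^{(j+p)d/\kappa'}\, 2^{-2(j+p)d/\kappa'} = C J^2\, 2^{-pd/\kappa'}.
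\]
Since $d/\kappa' > 2$ and $h$ is bounded and self-adjoint, we get $\norm{h}_\rho \leq C$.  Now apply \eqref{eq:LR} with $\theta = \kappa/\kappa'$ and $L = \lfloor \kappa' \log_2 R \rfloor$.

(2) The operator $h$ satisfies \eqref{eq:tails} with $\eta = \alpha - d/2$.  Hence $\norm{h}_\rho \leq C$ for the level function of Lemma \ref{lem:shells}.  Apply \eqref{eq:LR} with $\theta = 1/2$ and $L = \lfloor 2\kappa \log_2 \log R \rfloor$.

(3) As in (2), it suffices to prove \eqref{eq:tails} for $K = e^{ith}$, uniformly for $|t| \leq 1$.  We first show that for some $\eta > 0$ and all small $\xi \in \R^d$,
\begin{equation} \label{eq:symbol}
\int \min\bigl(1, |\varepsilon(p+\xi) - \varepsilon(p)|\bigr)^2\,dp \leq C |\xi|^{2\eta}.
\end{equation}
If \eqref{eq:decay} holds with $\alpha > d/2$, then \eqref{eq:symbol} follows for $\eta < \min(1,\alpha - d/2)$ from Parseval's identity and the inequality $|e^{i\xi \cdot x} - 1| \leq 2 |\xi|^\eta |x|^\eta$.

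For the kernel $|x|^{-\alpha}$ with $0 < \alpha \leq d/2$, use a smooth partition of unity to split it into pieces supported where $|x| \asymp 2^n$.  By summation by parts, their symbols $\varepsilon_n$ satisfy
\[
|\varepsilon_n(p)| + 2^{-n} |\nabla \varepsilon_n(p)| \leq C_m 2^{n(d-\alpha)} (1 + 2^n |p|)^{-m}
\]
on $[-\pi,\pi]^d$, for every $m$.  Hence $\varepsilon = \sum_n \varepsilon_n$ converges in $L^1$, and $|\nabla \varepsilon(p)| \leq C |p|^{-d-1}$.  Splitting the integral at $|p| = |\xi|^{1/(2d+2)}$ bounds the left side of \eqref{eq:symbol} by $C |\xi|^{d/(2d+2)} + C |\xi|$, as required.

Now let $f_t$ be the convolution kernel of $e^{ith}$.  For $|t| \leq 1$, Parseval's identity and \eqref{eq:symbol} give
\[
\sum_x |f_t(x)|^2\, |e^{i\xi \cdot x} - 1|^2 \leq C |\xi|^{2\eta}.
\]
If $|x| \geq r$, then $|x_j| \geq r/\sqrt{d}$ for some $j$.  In this case, the average of $|e^{i\xi \cdot x} - 1|^2$ over the segment $[0, 2\sqrt{d}/r]$ of the $j$th axis is at least $1$.  Averaging and summing over $j$ proves \eqref{eq:tails} for large $r$, and for bounded $r$ it follows from unitarity.
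\end{proof}

\subsection{Optimality}

The extremal examples are free fermions which hop between uniform superpositions on successive shells.  Similar states appear in the transfer protocols of \cite{Guo2020,Tran2020}.  Thus, for this class of hopping matrices, the interaction does not change the shape of the light cone.

\begin{proposition} \label{prop:optimal}
Let $v = 0$ and $A = a_0$.  There is a constant $J$, depending only on $d$ and $\alpha$, such that the following hold among the self-adjoint $h$ with $\norm{h} \leq 2$ satisfying \eqref{eq:decay}.
\begin{enumerate}[(1)]
\item If $\alpha = d$, there is an $h$ with $\Delta(t,R) \geq 1/2$ for all $R \geq 3$ and $t \geq C \log R$.
\item If $d/2 < \alpha < d$, there is an $h$ with $\Delta(t,R) \geq 1/2$ for all $R \geq 3$ and $t \geq C \log\log R$.
\item If $\alpha = d$, then for each $R$ there is an $h$ with $\Delta(1,R) \geq \frac{1}{2} R^{-d/2}$.
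\item If $\alpha \leq d/2$, then for each $R$ there is an $h$ with $\Delta(\pi/2,R) = 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The automorphism which changes the sign of every field outside the ball fixes $\A_R$ and moves $a(f)$ by $2 \norm{1_{|x|>R} f}$.  Hence
\begin{equation} \label{eq:lower}
\Delta(t,R) \geq \norm{1_{|x|>R}\, e^{ith} e_0}.
\end{equation}

For (1) and (2), let $r_1 = 1$ and $r_{n+1} = 2 r_n^{d/(2\alpha-d)}$.  Let $f_0 = e_0$, and for $n \geq 1$ let $f_n$ be the normalized indicator function of $\{r_n \leq |x| < 2r_n\}$.  These vectors have disjoint supports.  Define
\[
h(x,y) = \sum_{n \geq 0} \bigl( f_n(x) f_{n+1}(y) + f_{n+1}(x) f_n(y) \bigr).
\]
Then $\norm{h} \leq 2$.  The entries between shells $n \geq 1$ and $n+1$ are at most $C (r_n r_{n+1})^{-d/2} \leq C' r_{n+1}^{-\alpha}$, while the distances are at most $4r_{n+1}$.  So \eqref{eq:decay} holds.

On the span of the $f_n$, the operator $h$ is the free Jacobi matrix of the half-line.  Thus, in terms of Bessel functions,
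\[
|\ip{f_n, e^{ith} f_0}| = \frac{2}{\pi} \biggl| \int_0^\pi e^{2it\cos\omega} \sin((n+1)\omega) \sin\omega\,d\omega \biggr| = \frac{n+1}{t}\, |J_{n+1}(2t)|.
\]
Since $\sum_{n \geq 1} J_n^2 \leq 1/2$, at least half of the mass of $e^{ith} f_0$ lies in the shells $n > L$ once $t \geq L+1$.  Take $L$ to be the number of $n$ with $r_n \leq R$.  This is $O(\log R)$ if $\alpha = d$ and $O(\log\log R)$ if $\alpha < d$, so \eqref{eq:lower} proves (1) and (2).

For (3) and (4), let $f$ be the normalized indicator function of $\{R < |x| \leq 2R\}$, and let $h(x,y) = \beta (e_0(x) f(y) + f(x) e_0(y))$.  Take $\beta = R^{-d/2}$ in (3) and $\beta = 1$ in (4).  Then \eqref{eq:decay} holds, and the right side of \eqref{eq:lower} equals $|\sin \beta t|$.
\end{proof}

\end{document}
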